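\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short construction of localized and front solutions to a non-Lipschitz reaction-diffusion Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Meyer and Needham on self-similar solutions to $u_t-u_{xx}=u|u|^{p-1}$, $0<p<1$, with zero initial data. The heteroclinic connection is obtained as a fixed point of the energy identity, without shooting or any non-Lipschitz uniqueness theory. Convergence and decay of the two-parameter family of homoclinic connections follow together from one differential inequality. In both cases the resulting bounds are stronger than the original ones. As supplements, we prove that the heteroclinic connection is unique and find the exact Gaussian decay rate of the homoclinic connections.
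\end{abstract}

\section{Introduction}

This paper concerns bounded classical solutions $u:\R\times[0,T]\to\R$ to the problem
\begin{equation}\label{cp}
u_t-u_{xx}=u|u|^{p-1}\ \text{ on }\R\times(0,T],\qquad u=0\ \text{ on }\R\times\{0\},
\end{equation}
denoted by [CP], where $0<p<1$ and $T>0$. Meyer and Needham \cite{MN} proved that [CP] has a two-parameter family of localized self-similar solutions, which decay at least algebraically in space \cite[Corollary 4, Theorems 7 and 10]{MN}, and a monotone self-similar front \cite[Theorem 20]{MN}. Our purpose is to prove both results, at full strength, by simpler means.

Non-negative solutions to [CP] are spatially homogeneous, by the work of Aguirre and Escobedo \cite{AE}. The profiles in question therefore pass through zero, where the nonlinearity is not Lipschitz continuous. In \cite{MN} the front is found by shooting from such a point. This calls for local a priori bounds, a non-Lipschitz uniqueness theorem, continuous dependence, and proofs that two shooting sets are open and non-empty. The localized profiles are shown to converge by an asymptotic analysis of an integral equation, and their decay rate then comes from a bootstrap adapted from Haraux and Weissler \cite{HW}. Clark and Meyer \cite{CM} extended the latter approach to radial solutions in any dimension, and proved that the profiles oscillate. We know of no other proofs of the results of \cite{MN}.

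For the front, we regard the slope of the profile as a function of its height. The energy identity then becomes a fixed point equation, in which concavity alone controls the dissipation. This change of variable is classical, both for travelling waves \cite{GK} and, as the Crocco transformation, in boundary layer theory, where it has also been combined with fixed point arguments (see, for example, \cite{WGZ}). For the localized profiles we perturb the energy, as is customary for damped oscillations \cite{HZ}. The perturbation comes from the multiplier used in \cite{MN}, following \cite{HW}. Our observation is that it may be given an arbitrarily large coefficient, which removes both the separate convergence proof and the bootstrap. We use no result from these papers; the only tools are elementary analysis and Schauder's fixed point theorem.

In Section 2 we set up the profile equation. Section 3 treats the homoclinic connections (Lemma \ref{conf} and Theorem \ref{hom}), and Section 4, which is independent of Section 3, treats the heteroclinic connection (Lemma \ref{fix} and Theorem \ref{het}). Propositions \ref{gauss} and \ref{uniq} are not needed for these proofs. They answer the two questions raised in \cite[Section 5]{MN}.

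\section{Self-Similar Structure}

Throughout, we write
\[ k=\frac1{1-p},\qquad a=(1-p)^{k},\qquad \delta=\frac1{1+p}-\frac12>0, \]
\[ f(z)=z|z|^{p-1}-kz,\qquad U(z)=\int_0^zf(s)\,ds=\frac{|z|^{1+p}}{1+p}-\frac{kz^2}{2}, \]
with $f(0)=0$. Let $w\in C^2(\R)$ be bounded. By substitution, the function
\begin{equation}\label{ss}
u(x,t)=t^kw(x/\sqrt t\,)\ \text{ for } t>0,\qquad u(x,0)=0,
\end{equation}
solves [CP] precisely when
\begin{equation}\label{ode}
w''+\tfrac12\eta w'+f(w)=0 .
\end{equation}
As in \cite{MN}, we call $(\alpha,\beta)=(w(0),w'(0))$ the zero-value of $w$. Equation \eqref{ode} is invariant under each of $\eta\mapsto-\eta$ and $w\mapsto-w$, and its equilibria in the $(w,w')$ plane are $(0,0)$ and $(\pm a,0)$.

Since $k=a^{p-1}$, we have $f>0$ on $(0,a)$ and $f<0$ on $(a,\infty)$. The even function $U$ thus increases strictly on $[0,a]$, with $2U(a)=a^2/(1+p)$, and
\begin{equation}\label{U}
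\delta|z|^{1+p}\le U(z)\le|z|^{1+p},\qquad zf(z)=\bigl(1-(|z|/a)^{1-p}\bigr)|z|^{1+p}\qquad\forall z\in[-a,a].
\end{equation}
The energy of a solution to \eqref{ode}, and its derivative, are given by
\begin{equation}\label{en}
F=\tfrac12(w')^2+U(w),\qquad F'=-\tfrac12\eta(w')^2 .
\end{equation}

\begin{rmk}\label{eq}
As $f$ is smooth near $a$, a solution to \eqref{ode} with $(w,w')=(a,0)$ at some finite $\eta$ is constant.
\end{rmk}

\section{Homoclinic Connections}

Here the zero-value ranges over the set
\[ D=\bigl\{(\alpha,\beta)\ne(0,0):\ |\alpha|<a,\ \tfrac12\beta^2+U(\alpha)\le U(a)\bigr\}, \]
which is denoted by $\bar D'_{c^*(p)}$ in \cite{MN}.

\subsection{Existence}

The first step is the same energy confinement as in \cite{MN}.

\begin{lem}\label{conf}
For each $(\alpha,\beta)\in D$, equation \eqref{ode} has a solution with zero-value $(\alpha,\beta)$. Every such solution, maximally continued, is defined on $\R$ and satisfies
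\[ |w(\eta)|<a,\qquad 0<F(\eta)<F(0)\qquad\forall\eta\ne0 . \]
\end{lem}

\begin{proof}
Peano's theorem gives a local solution. Take any maximally continued solution; by symmetry we need only consider $\eta>0$. By \eqref{en}, $F(\eta)\le F(0)$. Equality would force $w'=0$ on $[0,\eta]$, and so $\beta=f(\alpha)=0$, which is impossible in $D$. Hence $F(\eta)<F(0)\le U(a)$, and $w$ cannot take the values $\pm a$. Therefore $|w|<a$ and $(w')^2\le2F\le2U(a)$, so the solution is global. Finally, $F'\ge-\eta F$ and $F(0)>0$ give $F>0$.
\end{proof}

\noindent Convergence and decay can now be proved at the same time.

\begin{thm}\label{hom}
Let $w:\R\to\R$ be any solution to \eqref{ode} with zero-value in $D$. Then $(w,w')\to(0,0)$ as $|\eta|\to\infty$. Moreover, for every $N>0$ there is a constant $C_N$, depending also on $w$ and $p$, such that
\begin{equation}\label{decay}
|w(\eta)|+|w'(\eta)|\le C_N(1+|\eta|)^{-N}\qquad\forall\eta\in\R .
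\end{equation}
\end{thm}

\begin{proof}
By symmetry and continuity, we need only consider $\eta\ge1$. From \eqref{U} and the boundedness of $F$ we have, for some constant $C$,
\begin{equation}\label{small}
|w|\le(F/\delta)^{1/(1+p)},\qquad|w'|\le(2F)^{1/2},\qquad w^2+|ww'|\le CF^{1+\delta}.
\end{equation}
Also $U(w)\le F(1)<U(a)$, so $|w|$ stays bounded away from $a$. By \eqref{U}, there is then $\kappa\in(0,1)$ with $wf(w)\ge\kappa U(w)$ on $[1,\infty)$.

Now fix any $M\ge1$ and set
\[ L=F+M\left(\frac{ww'}{\eta}+\frac{w^2}{4}+\frac{w^2}{2\eta^2}\right). \]
On differentiating and using \eqref{ode}, the terms in $ww'$ cancel, leaving
\begin{equation}\label{L}
L'=\left(\frac M\eta-\frac\eta2\right)(w')^2-\frac M\eta\,wf(w)-\frac{Mw^2}{\eta^3}\le-\frac{\kappa M}{\eta}F\qquad\forall\eta\ge\sqrt{3M}.
\end{equation}
Since $L$ is bounded, $\int_1^\infty F(\eta)\eta^{-1}d\eta<\infty$, and since $F$ is monotone, $F\to0$. It follows from \eqref{small} that $F/2\le L\le2F$ for large $\eta$. There \eqref{L} gives $L'\le-\kappa ML/(2\eta)$, and hence
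\[ F\le 2L=O(\eta^{-\kappa M/2})\quad\text{as }\eta\to\infty . \]
As $M$ is arbitrary and $\kappa$ is independent of $M$, \eqref{decay} follows from \eqref{small}.
\end{proof}

Thus every point of $D$ is the zero-value of a homoclinic connection on $(0,0)$. The bounds of \cite[Theorem 10]{MN}, with exponents $2/(1-p)-\epsilon$ for $w$ and $(1+p)/(1-p)-\epsilon$ for $w'$, are special cases of \eqref{decay}.

\subsection{The Exact Decay Rate}

With \eqref{decay} available, a second perturbation of the energy gives the true rate.

\begin{prop}\label{gauss}
Let $w$ be as in Theorem \ref{hom}. Then $w$ changes sign infinitely often as $\eta\to\pm\infty$, and there are constants $A_\pm\in(0,\infty)$ such that
\[ \lim_{\eta\to\pm\infty}e^{\frac{(1+p)\eta^2}{2(3+p)}}F(\eta)=\frac{A_\pm^{1+p}}{1+p},\qquad
\limsup_{\eta\to\pm\infty}e^{\frac{\eta^2}{2(3+p)}}|w(\eta)|=A_\pm . \]
\end{prop}

\begin{proof}
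We treat $\eta\to\infty$. Put $\lambda=1/(3+p)$, $\gamma=(1+p)\lambda=1-2\lambda$ and $K=F+\lambda\eta ww'$. From \eqref{ode} and \eqref{en},
\[ K'+\gamma\eta F=\lambda\left(1-\tfrac12\eta^2\right)ww'+\tfrac12\lambda\eta w^2 . \]
Hence, by \eqref{small}, $K-F=O(\eta F^{1+\delta})$ and $K'+\gamma\eta K=O(\eta^2F^{1+\delta})$. As $F$ is positive and decays faster than every power of $\eta$, we have $K/F\to1$, and
\[ \left(\log K+\tfrac12\gamma\eta^2\right)'=O(\eta^2F^\delta) \]
is integrable at infinity. So $e^{\gamma\eta^2/2}F$ has a finite positive limit, which defines $A_+$.

If $w$ had no zeros for large $\eta$, then $v=e^{\eta^2/8}|w|$ would there be a positive solution to
\[ v''+\left(|w|^{p-1}-k-\tfrac14-\tfrac1{16}\eta^2\right)v=0 . \]
The coefficient tends to $+\infty$ by \eqref{decay}, so this contradicts Sturm comparison with $\sin\eta$. Thus $w$ has arbitrarily large zeros, and they are simple because $F>0$. Finally, $U(w)\le F$, with equality at the extrema between these zeros. Since $U(z)\sim|z|^{1+p}/(1+p)$ as $z\to0$, the second formula follows from the first.
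\end{proof}

The oscillation of the even profiles was first proved in \cite{CM}, by way of the theory of non-negative solutions to [CP].

\subsection{Localized Solutions to [CP]}\label{loc}

For each $(\alpha,\beta)\in D$, formula \eqref{ss} now gives a two-signed solution to [CP], and different zero-values give different solutions. For $0\le t\le T$,
\[ |u(x,t)|\le T^k\sup\bigl\{|w(\eta)|:|\eta|\ge|x|/\sqrt T\bigr\}, \]
so $u\to0$ as $|x|\to\infty$, uniformly in $t\in[0,T]$. By \eqref{decay}, $u(\cdot,t)\in L^q(\R)$ for every $q>0$. Moreover, $k>1$ and $w$, $w'$, $\eta w'$, $w''$ are bounded, so $u_t$, $u_x$ and $u_{xx}$ tend to zero uniformly as $t\to0^+$. Hence $u(x-x_0,t-\tau)$, extended by zero to $t<\tau$, solves [CP] for all $x_0\in\R$ and $\tau\ge0$.

\section{Heteroclinic Connections}

We turn to connections from $(-a,0)$ to $(a,0)$.

\subsection{Existence}

To motivate the construction, suppose that $(w,w')\to(a,0)$, with $w$ increasing from $w(0)=0$, and write $w'=y(w)$. The height $z$ is then reached when $\eta$ equals
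\[ \theta_y(z)=\int_0^z\frac{ds}{y(s)},\qquad 0\le z<a, \]
and the energy identity \eqref{en}, integrated from this point to infinity, reads
\begin{equation}\label{fp}
y(z)^2=h(z)^2+\int_z^ay(s)\theta_y(s)\,ds,\qquad\text{where }\ h(z)=\sqrt{2U(a)-2U(z)} .
\end{equation}
We solve \eqref{fp} directly. Note that $h$ is continuous and decreasing on $[0,a]$, with $h>0$ on $[0,a)$ and $h(a)=0$. Let
\[ Y=\{y\in C([0,a]):\ y\text{ is non-increasing and }y\ge h\}. \]
The only estimate required is
\begin{equation}\label{key}
0\le y(z)\theta_y(z)=\int_0^z\frac{y(z)}{y(s)}\,ds\le z\qquad\forall y\in Y,\ z\in[0,a).
\end{equation}
We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}: a continuous map of a non-empty closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point.

\begin{lem}\label{fix}
Equation \eqref{fp} has a solution $y\in Y$.
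\end{lem}

\begin{proof}
The set $Y$ is closed and convex in $C([0,a])$, and contains $h$. For $y\in Y$, let $\Phi y$ be the square root of the right hand side of the equation for $y^2$ in \eqref{fp}. By \eqref{key}, the integral there is a non-increasing function of $z$, with values in $[0,a^2/2]$ and Lipschitz constant at most $a$. Hence $\Phi(Y)\subset Y$, and $\Phi(Y)$ is relatively compact by the Arzel\`a--Ascoli theorem.

Suppose that $y_n\to y$ in $Y$. For each $z<a$ we have $y_n\ge h(z)>0$ on $[0,z]$, so $y_n(z)\theta_{y_n}(z)\to y(z)\theta_y(z)$. By \eqref{key} and dominated convergence, this limit also holds in $L^1(0,a)$, and so $\Phi y_n\to\Phi y$ uniformly. Thus $\Phi$ is continuous, and Schauder's theorem applies.
\end{proof}

\noindent Returning to the variable $\eta$ gives the main result.

\begin{thm}\label{het}
Equation \eqref{ode} has an odd solution $w:\R\to\R$, with zero-value $(0,\beta)$, such that
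\[ (w,w')\to(\pm a,0)\ \text{ as }\eta\to\pm\infty,\qquad |w|<a\ \text{ and }\ 0<w'\le\beta\ \text{ on }\R, \]
and
\begin{equation}\label{beta}
\frac{a^2}{1+p}\le\beta^2\le\frac{a^2}{1+p}+\frac{a^2}{2}.
\end{equation}
\end{thm}

\begin{proof}
Take $y$ from Lemma \ref{fix} and put $\beta=y(0)$. From \eqref{fp} and \eqref{key} we obtain \eqref{beta} and $y(a)=0$. On $[0,a)$ we have $0<y\le\beta$, so \eqref{fp} shows that $y$ is $C^1$ there, with
\[ yy'=-f-\tfrac12\theta_y\,y . \]
Let $w:[0,\ell)\to[0,a)$ be the inverse function of $\theta_y$, where $\ell=\theta_y(a^-)\le\infty$. Then $w(0)=0$, $w'=y(w)\in(0,\beta]$ and
\[ w''=y(w)y'(w)=-f(w)-\tfrac12\eta w' . \]
So $w$ solves \eqref{ode}, and $(w,w')\to(a,0)$ as $\eta\to\ell$. Since $w$ is not constant, Remark \ref{eq} gives $\ell=\infty$. As $w(0)=w''(0)=0$, the odd extension of $w$ is a $C^2$ solution on $\R$, and it has all the stated properties.
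\end{proof}

\begin{rmk}
The lower bound in \eqref{beta} is that of \cite[Theorem 20]{MN}. The upper bound for $\beta^2$ given there is $2((a+m)^2-m^2)=2a^2+4am$, where $m=\max_{[0,a]}f>0$. Ours is less than $3a^2/2$, so Theorem \ref{het} contains that theorem.
\end{rmk}

\subsection{Uniqueness}

When the height is the independent variable, $f$ is merely a continuous coefficient, and its failure to be Lipschitz is harmless.

\begin{prop}\label{uniq}
Exactly one solution to \eqref{ode} has $w(0)=0$, $w'(0)>0$ and $(w,w')\to(\pm a,0)$ as $\eta\to\pm\infty$.
\end{prop}

\begin{proof}
By Theorem \ref{het} and symmetry, it suffices to prove uniqueness on $[0,\infty)$. There any such solution has $F\ge U(a)$, by \eqref{en}, so $w'>0$ for as long as $w<a$. If $w$ reached $a$, it would do so with $w'>0$, by Remark \ref{eq}. Since $(e^{\eta^2/4}w')'=-e^{\eta^2/4}f(w)>0$ when $w>a$, it would then increase for ever, contrary to $w\to a$. Thus $w'>0$ on $[0,\infty)$, and the functions $\theta=w^{-1}$ and $y=w'\circ\theta$ satisfy
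\[ \theta'=\frac1y,\quad y'=-\frac{f(z)}{y}-\frac\theta2\quad\text{on }[0,a),\qquad\theta(0)=0,\quad y(a^-)=0 . \]
This system is locally Lipschitz in $(\theta,y)$ for $y>0$. Two distinct solutions can therefore be labelled so that $y_1(0)>y_2(0)$. For as long as $y_1>y_2$, we have $\theta_1\le\theta_2$ and
\[ (y_1-y_2)'=f(z)\left(\frac1{y_2}-\frac1{y_1}\right)+\frac{\theta_2-\theta_1}{2}\ge0 . \]
Hence $y_1-y_2\ge y_1(0)-y_2(0)>0$ throughout $[0,a)$, which contradicts $y_1(a^-)=y_2(a^-)=0$.
\end{proof}

\subsection{Front Solutions to [CP]}

With $w$ from Theorem \ref{het}, formula \eqref{ss} gives a solution to [CP] which is odd and strictly increasing in $x$ for each $t>0$, and satisfies
\[ u(x,t)\to\pm((1-p)t)^{1/(1-p)}\quad\text{as }x\to\pm\infty, \]
uniformly in $t\in[0,T]$. By \eqref{key}, $|\eta w'|\le|w|<a$. So, as in Section \ref{loc}, the spatial translates and time delays of $u$ also solve [CP].

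\section{Discussion}

The two constructions rest on one inequality each, namely \eqref{L} and \eqref{key}, and neither needs uniqueness or continuous dependence at $w=0$. Of the two questions posed in \cite{MN}, that of uniqueness of the heteroclinic connection with $w(0)=0<w'(0)$ has a positive answer, by Proposition \ref{uniq}. The other asks for a justification of the formally derived amplitude $|\eta|^{-1-2k}e^{-\eta^2/4}$ of the homoclinic connections. Proposition \ref{gauss} confirms that the decay is oscillatory and Gaussian, but shows that it is slower than this prediction: the amplitude is of order $e^{-\eta^2/(2(3+p))}$, with no algebraic factor. We have not considered heteroclinic connections with $w(0)\ne0$.

\end{document}
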